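\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Semicontinuous Minkowski valuations]{Upper semicontinuous $SL(n)$ equivariant Minkowski valuations}
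\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B45; Secondary 52A20, 53A15}

\begin{abstract}
All upper semicontinuous $SL(n)$ equivariant Minkowski valuations on convex bodies in $\RR^n$, $n\geq3$, are classified. Nothing is assumed about homogeneity, translations, the position of the origin, or the values on polytopes. Besides the continuous valuations, two new kinds of operators occur. The first are curvature integrals, indexed by the concave functions $\zeta\geq0$ with $\zeta(0+)=0$ and $\int_1^\infty\zeta(t)^nt^{-2}\,dt<\infty$. The second are concentrated on the horizon of the body as seen from the origin.
\end{abstract}
\maketitle

\section{Introduction}

The difference body and the centroid body owe their place in affine geometry to the fact that they arise from valuations compatible with linear maps. Ludwig \cite{Lud05} showed that, on convex bodies containing the origin, there are essentially no other continuous $GL(n)$ equivariant Minkowski valuations. Wannerer \cite{Wan} obtained the classification on the space of all convex bodies, and Haberl \cite{Hab} replaced $GL(n)$ by $SL(n)$ in Ludwig's theorem. Later work treats valuations on polytopes without regularity assumptions \cite{LL}, function valued valuations \cite{Li}, and other representations of $SL(n)$ \cite{HW}. The valuations in these classifications are all determined by their values on polytopes.

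Affine surface area shows what such results leave out. It vanishes on polytopes and is only upper semicontinuous \cite{Lut91}. Ludwig and Reitzner \cite{LR99,LR10} proved that upper semicontinuity is the condition which characterizes it and its centro-affine relatives \cite{Lut96}, and their work led to the centro-affine Hadwiger theorem of Haberl and Parapatits \cite{HP}. These theorems concern real valued valuations, and they assume either translation invariance or that the origin is an interior point.

In this article we solve the corresponding problem for Minkowski valuations, on the space of all convex bodies and assuming only $SL(n)$ equivariance. The answer contains an infinite dimensional cone of new operators. Two of its features have no counterpart in the scalar theorems just mentioned: a sharp integrability condition on the curvature integrands, and an operator which is not a curvature integral over the boundary of the body.

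Let $\calK^n$ be the space of convex bodies (nonempty compact convex sets) in $\RR^n$, $n\geq3$, with the Hausdorff metric. We write $h(K,x)=\max_{y\in K}\ip xy$ for the support function, $K_o=\conv(\{0\}\cup K)$, and $s_\pm=\max\{\pm s,0\}$.

\begin{definition}
A map $\Phi:\calK^n\to\calK^n$ is a \emph{Minkowski valuation} if
$$\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$$
for all $K,L\in\calK^n$ with convex union. It is $SL(n)$ \emph{equivariant} if $\Phi(\phi K)=\phi\Phi K$ for $\phi\in SL(n)$, and $GL(n)$ \emph{equivariant of weight} $q$ if $\Phi(\phi K)=|\det\phi|^q\phi\Phi K$ for $\phi\in GL(n)$. It is \emph{upper semicontinuous} if $K_j\to K$ implies
$$\limsup_{j\to\infty}h(\Phi K_j,x)\leq h(\Phi K,x)\qquad\text{for every }x\in\RR^n.$$
\end{definition}

The moment vector and the moment body, which is a dilate of the centroid body, are given by $m(K)=\int_Ky\,dy$ and $h(\rmM K,x)=\int_K|\ip xy|\,dy$. Integration over $K_o\setminus K$ instead of $K$ defines $m_*(K)$ and $\rmM_*K$. The following is the main result of \cite{Wan}.

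\begin{theorem}\label{thm:1}
The continuous $GL(n)$ equivariant Minkowski valuations on $\calK^n$ are precisely the maps
\begin{align}
K&\mapsto a_1K+a_2(-K)+a_3K_o+a_4(-K_o),\label{eq:old1}\\
K&\mapsto b_1m(K)+b_2m_*(K)+b_3\rmM K+b_4\rmM_*K,\label{eq:old2}
\end{align}
where $b_1,b_2\in\RR$ and all other coefficients are nonnegative.
\end{theorem}

We now describe the new operators. If $K$ has interior points, then its outer unit normal $\nu$ and its Gauss curvature $\kappa$ exist at $\calH^{n-1}$-almost every $y\in\partial K$. Put $\kappa_0=\kappa/|\ip y\nu|^{n+1}$. Let $\partial_+K$ and $\partial_-K$ be the parts of $\partial K$ on which $\ip y\nu$ is positive and negative, respectively. They are the back and the front of $K$ for an observer at the origin. Let $\calZ_n$ be the set of continuous concave functions $\zeta:[0,\infty)\to[0,\infty)$ with $\zeta(0)=0$ and
\begin{equation}\label{eq:growth}
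\int_1^\infty\frac{\zeta(t)^n}{t^2}\,dt<\infty.
\end{equation}
For $\zeta\in\calZ_n$ we define the \emph{curvature bodies} $\rmA^\pm_\zeta K$ by
$$h(\rmA^\pm_\zeta K,x)=\int_{\partial_\pm K}\ip xy_+\,\zeta(\kappa_0)\,|\ip y\nu|\,d\calH^{n-1}(y),$$
and by $\rmA^\pm_\zeta K=\{0\}$ if $\dim K<n$.

The back and the front are separated by the horizon. Let $C_K$ be the closed convex cone generated by $K$. If $C_K\neq\RR^n$ has interior points, then $\Sigma_K=\partial C_K\cap S^{n-1}$ is a convex hypersurface of the sphere. Denoting its Gauss--Kronecker curvature by $\kappa_\Sigma$, we put $d\Omega_K=\kappa_\Sigma^{1/n}d\calH^{n-2}$. This is the spherical floating measure of Besau and Werner \cite{BW}. In all other cases let $\Omega_K=0$. For $u\in S^{n-1}$ put $\Lambda_K(u)=b^{n-1}-a^{n-1}$ if $\{r\geq0:ru\in K\}=[a,b]$, and $\Lambda_K(u)=0$ if this set is empty. We define the \emph{horizon body} $\rmH K$ by
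$$h(\rmH K,x)=\int_{\Sigma_K}\ip xu_+\,\Lambda_K(u)\,d\Omega_K(u).$$
It is trivial if the origin is an interior point of $K$, and also if $K$ is strictly convex, but not if $K$ is a circular cone with apex at the origin. All the new operators vanish on polytopes.

Our main result is that there are no further examples.

\begin{theorem}\label{thm:2}
A map $\Phi:\calK^n\to\calK^n$ is an upper semicontinuous $SL(n)$ equivariant Minkowski valuation if and only if
$$\Phi K=\Phi_0K+\Psi_1K+(-\Psi_2K)$$
for every $K\in\calK^n$, where $\Phi_0$ is the sum of a map \eqref{eq:old1} and a map \eqref{eq:old2}, and
$$\Psi_iK=\rmA^+_{\zeta_i^+}K+\rmA^-_{\zeta_i^-}K+c_i\rmH K+c_i'\rmH K_o,\qquad i=1,2,$$
with $\zeta_i^\pm\in\calZ_n$ and $c_i,c_i'\geq0$. The constants and the functions are uniquely determined by $\Phi$.
\end{theorem}

In particular, we can say exactly how Theorem \ref{thm:1} changes when continuity is weakened to upper semicontinuity. A whole interval of weights appears.

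\begin{corollary}\label{cor:1}
Nontrivial upper semicontinuous $GL(n)$ equivariant Minkowski valuations of weight $q$ exist if and only if $q=0$ or $(n-2)/n\leq q\leq1$. They are
\begin{itemize}
\item[(i)] the maps \eqref{eq:old1} if $q=0$, and the maps \eqref{eq:old2} if $q=1$;
\item[(ii)] the nonnegative Minkowski combinations of $\pm\rmA^+_\zeta K$ and $\pm\rmA^-_\zeta K$ with $\zeta(t)=t^{(1-q)/2}$, if $(n-2)/n<q<1$;
\item[(iii)] the nonnegative Minkowski combinations of $\pm\rmH K$ and $\pm\rmH K_o$, if $q=(n-2)/n$.
\end{itemize}
\end{corollary}

At the critical weight the function $t^{1/n}$ just fails to satisfy \eqref{eq:growth}, and the horizon bodies take the place of the curvature bodies. In contrast to the scalar case \cite{LR99}, no discontinuous example is translation invariant.

\begin{corollary}\label{cor:2}
Every upper semicontinuous, translation invariant, $SL(n)$ equivariant Minkowski valuation on $\calK^n$ is a multiple of the difference body operator $K\mapsto K+(-K)$.
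\end{corollary}

Our treatment of polytopes uses the dissections of \cite{Lud05,Hab,Wan}. From Ludwig and Reitzner \cite{LR99,LR10} we take the idea of attaching many copies of a small piece of one body to another and then invoking semicontinuity. Two further difficulties have to be overcome. The valuation has a singular part on the horizon, along which a convex body can be very irregular. Moreover, symmetry does not force the contribution of a boundary point $y$ to depend on $x$ only through $\ip xy$. The estimate in Lemma \ref{lem:main} is the key to both.

\section{Auxiliary results}

In this section we show that the maps in Theorem \ref{thm:2} have the stated properties, determine $\Phi$ on polytopes, and estimate the remainder. For background on convex bodies we refer to \cite{Sch}. The letter $c$ denotes positive constants which may change from line to line, and $|\cdot|$, applied to a set, denotes Lebesgue measure.

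Put $d=n-1$. On the half-space $\{y_n>0\}$ we use the projective coordinates
$$y=(z,1)/t,\qquad z=(z',z_d)\in\RR^{d-1}\times\RR,\quad t>0.$$
They preserve convexity, and the origin lies at $t=\infty$. Coordinate hyperplanes cut every convex body into pieces which, after a rotation, are equal to $\{0\}$ or have the form
$$[f,g]=\{(z,t):z\in D,\ f(z)\leq t\leq g(z)\}.$$
Here $D$ is compact and convex, $f>0$, and $f$ and $-g$ are convex and lower semicontinuous. If the piece contains the origin, then $g=\infty$ and $f$ may be infinite at boundary points of $D$. For convex $0<f_0\leq f$ on $D$ we have
\begin{equation}\label{eq:split}
[f,\infty]\cup[f_0,g]=[f_0,\infty],\qquad[f,\infty]\cap[f_0,g]=[f,g].
\end{equation}
We write $\phi f$ for the function whose graph is the image of the graph of $f$ under $\phi\in SL(n)$. The elements of $SL(n)$ which preserve $y_n$ are the special affine maps of the variable $z$.

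On the graph of $f$ over $\inter D$, and likewise on that of $g$, a computation gives
\begin{equation}\label{eq:chart}
|\ip y\nu|\,d\calH^{n-1}=f^{-n}dz,\qquad\kappa_0=f^{n+1}|\det\nabla^2f|.
\end{equation}
Both quantities are $SL(n)$ invariant. If $Y$ parametrizes the rays of $\partial C_K$, then
$$\bigl|\det\bigl(\det(Y,\partial_1Y,\dots,\partial_{n-2}Y,\partial_i\partial_jY)\bigr)_{i,j}\bigr|^{1/n}$$
defines a measure which is unchanged by reparametrization. It is multiplied by $\lambda^{n-2}$ if $Y$ is multiplied by a positive function $\lambda$, and by $|\det\phi|^{(n-2)/n}$ if $Y$ is replaced by $\phi Y$. For $|Y|=1$ this measure is $\Omega_K$, and for $Y=(z,1)$ it is the affine surface area measure $\Omega_D$ on $\partial D$. Hence $\rmH$ is $GL(n)$ equivariant of weight $(n-2)/n$, and
\begin{equation}\label{eq:Hchart}
h(\rmH[f,g],x)=\int_{\partial D}\ip x{(z,1)}_+\,(f^{-d}-g^{-d})\,d\Omega_D.
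\end{equation}

We use two standard facts. First, two convex hypersurfaces have the same second order expansion at almost every common point. Second, let $\nu_0,\nu_1$ be finite measures on a compact metric space, and let $k$ be the density of the absolutely continuous part of $\nu_0$ with respect to $\nu_1$. If $\zeta\geq0$ is continuous and concave and $\zeta(t)/t\to0$ as $t\to\infty$, then
\begin{equation}\label{eq:dual}
\int\zeta(k)\,d\nu_1=\inf_a\Bigl(\int a\,d\nu_0+\int\sup_{t\geq0}(\zeta(t)-at)\,d\nu_1\Bigr),
\end{equation}
where $a$ ranges over the positive continuous functions. The left side is therefore upper semicontinuous under weak convergence of $\nu_0$ and $\nu_1$ (cf.\ \cite{Lud01}). Applied to curvature measures, this shows that $D\mapsto\int w\,d\Omega_D$ is upper semicontinuous for continuous $w\geq0$.

\begin{proposition}\label{prop:if}
The maps $\rmA^\pm_\zeta$, $\zeta\in\calZ_n$, as well as $\rmH$ and $K\mapsto\rmH K_o$, are upper semicontinuous $SL(n)$ equivariant Minkowski valuations.
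\end{proposition}

\begin{proof}
Equivariance was noted above. Write $h=h(K,\cdot)$. On every line, the variation of the convex function $h$ over $\{|h|\leq s\}$ is at most $4s$. Integrating over the unit ball and using polar coordinates, we get $\int_{S^{n-1}\cap\{|h|\leq s\}}|\nabla h|\,du\leq cs$. A dyadic summation yields
$$\int_{S^{n-1}\cap\{|h|>s\}}|\nabla h|\,|h|^{-n}\,du\leq cs^{1-n}.$$
Where $\kappa>0$, we have $y=\nabla h(\nu)$ and $|\ip y\nu|\,d\calH^{n-1}=\kappa_0^{-1}|h(\nu)|^{-n}\kappa\,d\calH^{n-1}$. The image of $\kappa\,d\calH^{n-1}$ under the Gauss map is at most $du$. We apply this to the sets on which $2^j\leq\kappa_0<2^{j+1}$ and $|\ip y\nu|>\eps/\zeta(2^{j+1})$, and obtain
$$\int_{\{\kappa_0\geq2^J\}}|y|\,\zeta(\kappa_0)|\ip y\nu|\,d\calH^{n-1}\leq\eps\int_{\partial K}|y|\,d\calH^{n-1}+c\,\eps^{1-n}\sum_{j\geq J}2^{-j}\zeta(2^{j+1})^n.$$
By \eqref{eq:growth}, the left side tends to zero as $J\to\infty$, uniformly for $K$ in a fixed ball. Thus $h(\rmA^\pm_\zeta K,x)$ is finite. It is a locally uniform limit of similar integrals with bounded $\zeta$ and with a continuous cutoff vanishing near $\{\pm\ip y\nu\leq0\}$. These are upper semicontinuous by \eqref{eq:dual} and the weak continuity of the support measures $\Theta_0(K,\cdot)$ and $\Theta_{n-1}(K,\cdot)$, since $\kappa$ is the density of the former with respect to the latter. The valuation property holds because $\Theta_{n-1}$ is a valuation and the integrands of two bodies agree at almost every common support element.

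Suppose that $K\cup L$ is convex. Then $\Lambda_K+\Lambda_L=\Lambda_{K\cup L}+\Lambda_{K\cap L}$, and any two of the four measures $\Omega_M$ agree on the intersection of their hypersurfaces. To see that $\rmH$ is a valuation, it suffices to show that this identity persists, outside a set which is null for all four measures, when each $\Lambda_M$ is multiplied by the indicator function of $\inter C_M$. This is clear at $u\notin\inter C_{K\cup L}$ and at $u\in\inter C_K\cap\inter C_L=\inter C_{K\cap L}$. If, say, $u\in\inter C_L\setminus\inter C_K$, then $\Lambda_L$ and $\Lambda_{K\cup L}$ are continuous at $u$ and agree outside $C_K$, so they agree at $u$. In the remaining case $C_K$ and $C_L$ coincide near $u$ with opposite half-spaces, and all four measures vanish near $u$.

Let $K_j\to K$. Passing to a subsequence, we may assume that the cones $C_{K_j}$ converge to a cone $C_L\supset C_K$. Since $\Lambda_K(u)$ is upper semicontinuous in $(K,u)$, every continuous $w>\ip x\cdot_+\Lambda_K$ dominates $\ip x\cdot_+\Lambda_{K_j}$ for large $j$. A partition of unity and the remark after \eqref{eq:dual} give $\limsup h(\rmH K_j,x)\leq\int w\,d\Omega_L$. The infimum over $w$ is $\int\ip xu_+\Lambda_K\,d\Omega_L$. This is at most $h(\rmH K,x)$, because $\Sigma_L\cap C_K\subset\Sigma_K$. Finally, $K\mapsto K_o$ is continuous and commutes with $\cup$ and $\cap$ on pairs with convex union.
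\end{proof}

From now on, $\Phi$ denotes an upper semicontinuous $SL(n)$ equivariant Minkowski valuation. By compactness, $\Phi K$ stays bounded as $K$ ranges over the bodies in a fixed ball.

\begin{proposition}\label{prop:poly}
On polytopes, $\Phi$ coincides with the sum $\Phi_0$ of a map \eqref{eq:old1} and a map \eqref{eq:old2}. The coefficients are unique.
\end{proposition}

\begin{proof}
The body $\Phi K$ is invariant under all shears fixing $\spn K$ pointwise, so $\Phi K\subset\spn K$. The values of $\Phi$ on points and on segments $[0,v]$ are therefore described by four numbers. Subtracting a unique real linear combination of the support functions of $\pm K$ and $\pm K_o$ from $h(\Phi K,x)$, we obtain a valuation $Z(K,x)$ which vanishes on these bodies.

For linearly independent $v_1,\dots,v_k$, let $T_k$ and $S_k$ be the values of $Z$ on $\conv\{0,v_1,\dots,v_k\}$ and on $\conv\{v_1,\dots,v_k\}$. They depend only on $\xi=(\ip x{v_i})_i$ and, if $k=n$, on $\delta=\det(v_1,\dots,v_n)$. They are continuous and positively homogeneous in $\xi$ and locally bounded in $\delta\neq0$. Let $F$ stand for $T$ or for $S$. Dividing an edge gives, for $0<\lambda<1$ and $s=\lambda\xi_1+(1-\lambda)\xi_2$,
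\begin{equation}\label{eq:edge}
F_k(\xi;\delta)+F_{k-1}(s,\xi_3,\dots)=F_k(s,\xi_2,\dots;\lambda\delta)+F_k(\xi_1,s,\dots;(1-\lambda)\delta),
\end{equation}
and similarly for every pair of indices. Call a function \emph{simple} if it satisfies these relations without the term $F_{k-1}$. For $k\geq3$, a simple function which is locally bounded in $\delta$ is positively homogeneous of degree one in $\delta$. Indeed, if two entries of $\xi$ are equal, this follows from Cauchy's equation. Otherwise one division, with $s$ equal to a third entry, reduces to that case. In particular, a simple function which does not depend on $\delta$ vanishes.

Since $F_1=0$, the function $F_2$ is simple and hence determined by $F_2(1,2)$ and $F_2(-1,-2)$. Moreover, $F_3-\frac12\sum_{i<j}F_2(\xi_i,\xi_j)$ is simple. Thus it vanishes if $n>3$, and it is $O(|\delta|)$ for bounded $\xi$ if $n=3$. For a polytope $P$ with $0\notin P$, let $V$ be the union of its faces visible from the origin and $V'$ the union of the segments $[0,y]$, $y\in V$. Then
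\begin{equation}\label{eq:visible}
1_P=1_{P_o}-1_{V'}+1_V.
\end{equation}
Let $P\subset\RR^3$ be the convex hull of the $2N$ points $r_j(\cos\frac{\pi j}N,\sin\frac{\pi j}N,1)$, where $r_j$ is alternately $1$ and $2$. Triangulate the back of $P$ and apply the inclusion-exclusion principle, which holds for all valuations on polytopes \cite[Section 6.2]{Sch}. The contributions of the inner edges cancel, and we get $Z(P_o,\pm e_3)=NT_2(\pm1,\pm2)+O(1)$ as $N\to\infty$. As $Z$ is bounded, $T_2=0$. Now \eqref{eq:visible} and a triangulation of $V$ give $Z(P,\pm e_3)=NS_2(\pm1,\pm2)+O(1)$, so $S_2=0$.

By induction, $F_k=0$ for $k<n$, and $F_n$ is simple. Permuting the $v_i$ shows that $F_n(\pm e_i;\delta)=|\delta|F_n(\pm e_1;1)$. After subtracting from $Z$ a unique linear combination of $\int_K\ip xy_\pm dy$ and $\int_{K_o\setminus K}\ip xy_\pm dy$, we may assume that these values are zero for $F=T$ and $F=S$. Then $F_n=0$, by induction on the number of nonzero entries of $\xi$. Indeed, if $\xi_1\xi_2<0$, use \eqref{eq:edge} with $s=0$. If $\xi_1$ lies strictly between $0$ and $\xi_2$, use it for $(0,\xi_2,\dots)$ with $s=\xi_1$. Equal entries are covered by continuity. By triangulation and \eqref{eq:visible}, $Z$ now vanishes on all polytopes.

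Thus $h(\Phi P,\cdot)$ is given by an expression which is continuous on $\calK^n$. By approximation, this expression is the support function of a continuous Minkowski valuation $\Phi_0$. Its two homogeneous parts are $\lim_{\lambda\to0}\lambda^{-1}\Phi_0(\lambda K)$ and $\lim_{\lambda\to\infty}\lambda^{-n-1}\Phi_0(\lambda K)$, and Theorem \ref{thm:1} applies to each of them.
\end{proof}

It remains to determine
$$\mu_x(K)=h(\Phi K,x)-h(\Phi_0K,x),\qquad\mu_x(\emptyset)=0.$$
This is an upper semicontinuous valuation in $K$ which vanishes on polytopes, so $\mu_x\geq0$. It is continuous and positively homogeneous in $x$, and $\mu_x(\phi K)=\mu_{\phi^tx}(K)$ for $\phi\in SL(n)$. We do not yet know that it is convex in $x$.

If $\spn K\neq\RR^n$, then $\mu_x(K)=0$. Indeed, every automorphism of $\spn K$ extends to an element of $SL(n)$. Those which preserve $\ip x\cdot$ leave $\mu_x(K)$ unchanged, and they can be used to move $K$ arbitrarily close to a segment or a point. By compactness and semicontinuity, we conclude:
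\begin{equation}\label{eq:thin}
\parbox{0.8\textwidth}{for $K$ in a fixed ball, $\mu_x(K)$ is uniformly small if $K$ lies in a sufficiently small neighborhood of a linear hyperplane.}
\end{equation}
The function $Q\mapsto\mu_x(K\cap Q)$ is therefore nonnegative and additive under dissections of polyhedral cones. Riemann sums define a measure $\mu_x(K,\cdot)$ on the space of rays, which we identify with $S^{n-1}$ or, locally, with the $z$-space. By \eqref{eq:thin}, this measure vanishes on linear hyperplanes and satisfies $\mu_x(K,Q)=\mu_x(K\cap Q)$. It is a valuation in $K$, and its restriction to an open cone depends only on the part of $K$ in that cone.

\begin{lemma}\label{lem:main}
There is a constant $c$ such that, whenever $\vol_n(K_o)\leq1$,
$$\mu_x(K)\leq c\,\vol_n(K_o)^{(n-2)/n}\max_{y\in K}|\ip xy|.$$
\end{lemma}

\begin{proof}
Being nonnegative, $\mu_x$ is subadditive under cuts by arbitrary hyperplanes. We may assume that the maximum is $1$. Cut $K$ by $x^\perp$ and by the hyperplanes $\ip xy=\pm2^{-j}$. The remainder near $x^\perp$ is negligible by \eqref{eq:thin}. Summing a geometric series, we see that it suffices to prove
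\begin{equation}\label{eq:D}
\mu_{\pm e_n}([f,g])\leq c|D|^{(d-1)/(d+1)}
\end{equation}
for $1\leq f\leq g\leq2$ and bounded $|D|$. The left side is at most $\mu_{\pm e_n}([f,2])+\mu_{\pm e_n}([1,g])$. Hence we may assume that the horizontal sections $D_t$, $t_1\leq t\leq t_2$, of our body $K$ are nested. Cutting each time $|D_t|$ is halved, and arguing as before, we may also assume that their volumes differ by a factor of at most $2$. After a special affine map,
$$\rho B^d\subset D_t\subset c\rho B^d\quad\text{for all }t,\qquad\rho^d\leq c|D|,$$
where $B^d$ is the unit ball.

Dissect $\RR^d$ into a bounded number of narrow polyhedral cones $Q$. Consider one of them, and rotate it so that it contains $e_d$. The outer unit normals of $D_t$ at points of $Q$ have last coordinate at least $1/c$. There is thus a fixed circular cone $W$ with axis $-e_d$ such that $(D_t+W)\cap Q=D_t\cap Q$. Let $\widehat K$ be the convex set with sections $D_t+W\supset W$. Let $P$ be a polytope with $D\cap Q\subset P\subset Q\cap c\rho B^d$. The special affine maps
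$$\phi_kz=\bigl(z'+\rho k,\ z_d-2\ip k{z'}-\rho|k|^2\bigr),\qquad k\in c_1\ZZ^{d-1},$$
form a group, and $\phi_kP\subset\inter W$ for $k\neq0$ if the constant $c_1$ is large. Hence the polytopes $\phi_kP$ are disjoint, and $\phi_kP\times[t_1,t_2]\subset\phi_j\widehat K$ for $j\neq k$.

Let $M=\max\{1,\rho^{-d/(d+1)}\}$. The polytopes $\phi_kP$ with $|k|\leq M$ lie in a box $R$ of volume at most $cM^{d+1}\rho^d\leq c$. A special affine map therefore takes the body
$$(R\times\RR)\cap\bigcap_{|k|\leq M}\phi_k\widehat K$$
into a fixed ball, so $\mu_{\pm e_n}$ is at most $c$ on this body. Over each $\phi_kP$ it coincides with $\phi_kK$. Thus $M^{d-1}\mu_{\pm e_n}(K,Q)\leq c$, which gives \eqref{eq:D}.
\end{proof}

\section{Proof of the main result away from the horizon}

In this section we determine $\mu_x(K,\cdot)$ on the interior of $C_K$. We treat the back and the front together. Fix $\sigma\in\{1,-1\}$, and call a positive function $f$ on an open convex subset of $\RR^d$ \emph{admissible} if $\sigma f$ is convex. Let $\mu_x(f,\cdot)$ be the measure whose value on a polytope $P$ is $\mu_x([f|_P,\infty])$ if $\sigma=1$, and $\mu_x([f_0,f|_P])$ if $\sigma=-1$. Here $f_0$ is any affine function with $0<f_0\leq f$ on $P$. By \eqref{eq:split}, the choice does not matter, and
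\begin{equation}\label{eq:sum}
\mu_x([f,g],\cdot)=\mu_x(f,\cdot)+\mu_x(g,\cdot)\qquad\text{on }\inter D,
\end{equation}
the last term being absent if $g=\infty$.

If $f$ and $q$ are admissible and $\sigma f<\sigma q$ on the boundary of an ellipsoid, we may replace $q$ on this ellipsoid by $\sigma\max\{\sigma f,\sigma q\}$. The result is admissible, and we say that $f$ has been \emph{grafted} onto $q$.

A \emph{test function} is a continuous $w\geq0$ on $\RR^n$ with compact support which does not vanish identically on any ray from the origin. Put $\mu_w=\int w(x)\mu_x\,dx$. By Fatou's lemma, $\mu_w$ is upper semicontinuous, and so it satisfies \eqref{eq:thin}. It depends on $w$ only through the positive continuous function $u\mapsto\int_0^\infty w(ru)r^n\,dr$ on $S^{n-1}$. Therefore
\begin{equation}\label{eq:almost}
c(\phi)^{-1}\mu_w(K)\leq\mu_w(\phi K)\leq c(\phi)\mu_w(K)
\end{equation}
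for all $K$, where $c(\phi)$ is continuous on $SL(n)$ and equals $1$ at the identity.

For a symmetric matrix $A$ with $\sigma A$ positive definite, put $q_A(z)=(1+\ip{Az}z)^{1/2}$. Writing $y=(\bar y,y_n)$, the graph of $q_A$ lies on the quadric $y_n^2+\ip{A\bar y}{\bar y}=1$, and $\kappa_0=|\det A|$.

\begin{lemma}\label{lem:ac}
For admissible $f$, the measure $\mu_w(f,\cdot)$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Suppose first that $0\leq\sigma(f-1)\leq\eta$ on a centered ellipsoid $\calE$ with semiaxes $r_1,\dots,r_d\leq\sqrt\eta$. We claim that
\begin{equation}\label{eq:piece}
|\calE|\,\mu_w(f,\tfrac12\calE)\leq c\eta^d,
\end{equation}
and that $c$ can be made arbitrarily small by requiring $\eta$ and $\eta^{-d/2}|\calE|$ to be small.

We may assume that the axes of $\calE$ are the coordinate axes. Put $A=\sigma\diag(6\eta/r_i^2)$ and $q=(1-\sigma\eta)q_A$. Then $\sigma f>\sigma q$ on $\frac12\calE$ and $\sigma f<\sigma q$ on $\partial\calE$. Let $\phi_a\in SL(n)$ be the exponential of $y\mapsto(y_na,-\ip{Aa}{\bar y})$. It preserves $q$. In the coordinates $(\sigma A)^{1/2}z$, in which $\calE$ is a ball of radius $\sqrt{6\eta}$, it is the spherical or hyperbolic translation by $(\sigma A)^{1/2}a$. Let $a$ run through the points with
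$$a_i\in c_1r_i\ZZ,\qquad|a_i|\leq c_2r_i^2/\eta,$$
where $c_1$ is large and $c_2$ is small. There are at least $|\calE|\eta^{-d}/c$ of them. The maps $\phi_a$ stay in a compact set, since $a$ and $Aa$ are bounded. The sets $\phi_a\calE$ are disjoint, and they lie in the box $|z_i|\leq2c_2r_i^2/\eta+cr_i$, on which $\frac12\leq q\leq2$. Graft all the functions $\phi_af$ onto $q$. Over the box this produces a body in a fixed ball, so \eqref{eq:piece} follows from \eqref{eq:almost}. If $\eta$ and $\eta^{-d/2}|\calE|$ are small, then the box is thin, and the second claim follows from \eqref{eq:thin}.

For general $f$ we use a fractional covering, in the spirit of the economic cap covering of B\'ar\'any and Larman \cite{BL}. As the assertion is local, we may extend $\sigma f$ to a finite convex function on $\RR^d$. Let $F=\sigma f+|z|^2/2$, let $F^*$ be its Legendre transform, and put
$$G(z,p)=F(z)+F^*(p)-\ip zp\geq0,\qquad S_p=\{z:G(z,p)\leq3\eta\},$$
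$$S_p'=\{z:z+\tfrac1{32d}(S_p-S_p)\subset S_p\}.$$
Each $S_p$ has diameter at most $c\sqrt\eta$. We claim that, for every $z$,
\begin{equation}\label{eq:cover}
\int_{\{p:\,z\in S'_p\}}|S_p|\,dp\geq\eta^d/c.
\end{equation}
By John's theorem, $T=\{p:G(z,p)\leq\eta\}$ satisfies $p_1+J\subset T\subset p_1+dJ$ for some $p_1$ and a centered ellipsoid $J$. Let $p_0\in\partial F(z)$ and $v\in\frac\eta{2d}J^\circ$, where $J^\circ$ is the polar of $J$. The concave function $p\mapsto\ip{p-p_0}v-G(z,p)$ vanishes at $p_0$, is at most $\eta$ on $T$, and is nonpositive on $\partial T$. Its supremum $F(z+v)-F(z)-\ip{p_0}v$ is therefore at most $\eta$. It follows that $z+\frac\eta{2d}J^\circ\subset S_p$ for all $p\in T$. If $p\in p_1+\frac12J$, $z+v\in S_p$ and $p'\in p+\frac12J$, then $3\eta\geq G(z+v,p)\geq\ip{p'-p}v-\eta$. Hence $S_p\subset z+8\eta J^\circ$. Thus $z\in S'_p$ for all $p\in p_1+\frac12J$, and \eqref{eq:cover} follows.

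Let $E$ be a compact null set in the original domain of $f$, and let $z_0\in S_p'\cap E$. If $\ell$ is an affine function supporting $f$ at $z_0$, then $0\leq\sigma(f-\ell)\leq6\eta$ on $z_0+\frac1{32d}(S_p-S_p)$, because the symmetric second differences of $F$ at $z_0$ are at most $6\eta$ there. For a suitable $b>0$, the map $(z,t)\mapsto(b(z-z_0),t)/\ell(z)$ belongs to a fixed compact subset of $SL(n)$. It reduces us to the situation of \eqref{eq:piece}, with $c\eta$ in place of $\eta$ and an ellipsoid comparable to $S_p-S_p$. A bounded number of such ellipsoids covers $S_p'\cap E$. Hence
$$\eta^{-d}|S_p|\,\mu_w(f,S'_p\cap E)\leq c.$$
Given $\eps>0$, there is $\delta>0$ such that, for small $\eta$, the bound improves to $\eps$ whenever $|S_p|\leq\delta\eta^{d/2}$. The set of $p$ with $S_p\cap E\neq\emptyset$ is bounded uniformly in $\eta$. Integrating \eqref{eq:cover} over $E$, we obtain
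$$\mu_w(f,E)\leq c\eps+c|U|,\qquad U=\{p:S_p\cap E\neq\emptyset,\ |S_p|>\delta\eta^{d/2}\}.$$
For $p\in U$, the set $S_p$ contains a ball of radius $2r$, where $r=\delta\sqrt\eta/c$. So the points $z$ with $z+rB^d\subset S_p$ form a set of measure at least $r^d/c$. Each of them lies within $c\sqrt\eta$ of $E$ and satisfies $\partial F(z)\subset p+(3\eta/r)B^d$. By Fubini's theorem, $|U|\leq c\delta^{-2d}|E+c\sqrt\eta B^d|$, which tends to zero with $\eta$. Thus $\mu_w(f,E)=0$.
\end{proof}

\begin{lemma}\label{lem:quadric}
There are functions $\zeta_1,\zeta_2:(0,\infty)\to[0,\infty)$ such that $\mu_w(q_A,\cdot)$ has a continuous density whose value at $0$ is
$$\int w(x)\bigl(\zeta_1(|\det A|)(x_n)_++\zeta_2(|\det A|)(x_n)_-\bigr)\,dx.$$
\end{lemma}

\begin{proof}
Using $SL(d)$, we may assume that $A$ is a multiple of the identity. Regard $\mu_x(q_A,\cdot)$ as a measure on the connected quadric through $e_n$, on which the identity component of the orthogonal group of the quadratic form acts transitively with stabilizer $SO(d)$. The measure $\mu_x(q_A,dy)\,dx$ is invariant under $(y,x)\mapsto(\phi y,\phi^{-t}x)$. We disintegrate it with respect to the invariant measure $q_A^{-n}dz$ and obtain an $SO(d)$ invariant Radon measure $\omega$ on $\RR^n$. The density of $\mu_w(q_A,\cdot)$ with respect to $q_A^{-n}dz$ at $\phi e_n$ is $\int w(\phi^{-t}x)\,d\omega(x)$. Since $\mu_x(q_A,\cdot)$ vanishes on linear hyperplanes, $\omega$ vanishes on $\{x_n=0\}\cup\{\bar x=0\}$.

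Fix $x_0$ outside this set, and let $P$ be a centered cube with no edge orthogonal to $\bar x_0$. Let $K_r$ be the body $[q_A,\infty]$, respectively $[\frac12,q_A]$, over $rP$. There is a neighborhood of $x_0$, independent of small $r$, for whose elements $x$ the function $\ip x\cdot$ does not change sign on $K_r$ and attains its extrema at points which do not depend on $x$. These points lie over vertices of $rP$ or at the origin. Hence $h(\Phi_0K_r,\cdot)$ is linear, and $x\mapsto\mu_x(K_r)$ is convex, on this neighborhood. Dividing by $|rP|$ and letting $r\to0$, we see that $\omega$ has a density $\omega(x)$ which is convex near $x_0$. It is positively homogeneous of degree one.

The functions $\omega(\cdot,\pm1)$ are radial and locally convex on $\RR^d\setminus\{0\}$. As $d\geq2$, they are convex nondecreasing functions of $|\bar x|$. We must show that they are constant. Otherwise, for one choice of the sign, $\omega(x)\geq|\bar x|/c$ whenever $\pm x_n/|\bar x|$ is positive and small. Let $L_s$ be the body constructed as above over $[0,s]\times[-r,r]^{d-1}$, with $r$ small and fixed. The disintegration formula holds for almost every $x$. By continuity in $x$ and Fatou's lemma, it gives $\mu_{\pm e_1}(L_s)\geq s/c$ for small $s$. But Lemma \ref{lem:main} gives $\mu_{\pm e_1}(L_s)\leq cs^{1+(n-2)/n}$, a contradiction.
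\end{proof}

By the \emph{jet} of $f$ at $z$ we mean $(z,f(z),\nabla f(z),\nabla^2f(z))$. By Aleksandrov's theorem it exists almost everywhere.

\begin{lemma}\label{lem:graft}
Suppose that the admissible function $f$ has the jet $(0,1,0,A)$, and that $0$ is a Lebesgue point of the density of $\mu_w(f,\cdot)$, with value $\gamma$. Let $\sigma(A_1-A)$ be positive definite and $\gamma'<\gamma$. Then $(0,1,0,A_1)$ has a neighborhood $U$ such that, for every admissible $f_1$, the density of $\mu_w(f_1,\cdot)$ is at least $\gamma'$ at almost every point where the jet of $f_1$ lies in $U$.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Fix $\eps>0$ and let $E$ be the set of points in question. If $U$ is small and $z_0\in E$, there is $\phi\in SL(n)$ near the identity such that
$$\sigma(f_1-\phi f)(z)=q(z-z_0)+o(|z-z_0|^2)$$
with a positive definite quadratic form $q$. Let $\lambda=1+\sigma r^2/f_1(z_0)$. Apply to $f$ first the map $(z,t)\mapsto(\lambda^{n/d}z,\lambda t)$, which belongs to $SL(n)$, and then $\phi$. The resulting function $f_r$ satisfies
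$$\sigma(f_r-f_1)(z)=r^2-q(z-z_0)+o(r^2)\qquad\text{for }|z-z_0|=O(r).$$
For small $r$ we can graft $f_r$ onto $f_1$ over $\calE=\{q(z-z_0)\leq(1+\eps)r^2\}$, and the new function equals $f_r$ on $\{q(z-z_0)\leq(1-\eps)r^2\}$. By \eqref{eq:almost} and the Lebesgue point property, its measure $\mu_w$ gives $\calE$ mass at least $(1-c\eps)\gamma|\calE|$.

Let $P$ be a polytope in the domain of $f_1$. By Vitali's theorem, finitely many disjoint, arbitrarily small ellipsoids of this kind inside $P$ cover all of $E\cap P$ up to a set of arbitrarily small measure. Grafting over all of them gives functions converging uniformly to $f_1$. Since $\mu_w$ is nonnegative and upper semicontinuous, $\mu_w(f_1,P)\geq(1-c\eps)\gamma|E\cap P|$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:inner}
With $\zeta_1(0)=\zeta_2(0)=0$, the functions $\zeta_1,\zeta_2$ belong to $\calZ_n$. For admissible $f$ and $y=(z,1)/f(z)$,
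\begin{equation}\label{eq:inner}
\mu_x(f,dz)=\bigl(\ip xy_+\zeta_1(\kappa_0)+\ip xy_-\zeta_2(\kappa_0)\bigr)f^{-n}\,dz.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:graft} for two quadrics shows that $\zeta_1$ and $\zeta_2$ are nondecreasing. Every jet can be brought to the form $(0,1,0,A)$, with $|\det A|=\kappa_0$, by an element of $SL(n)$. This only replaces $w$ by another test function. Taking $f_1=q_{A_1}$ in Lemma \ref{lem:graft} and letting $A_1\to A$, we obtain an upper bound for the density of $\mu_w(f,\cdot)$ at almost every point. Taking a quadric for the grafted function, and covering the nondegenerate jets by countably many neighborhoods $U$, we obtain a lower bound. By Lemma \ref{lem:ac}, after integration against $w$ we have ``$\leq$'' in \eqref{eq:inner} with $\zeta_i(\kappa_0+)$, and ``$\geq$'' with $\zeta_i(\kappa_0-)$, where $\zeta_i(0-)=0$. If $\kappa_0$ is bounded, these inequalities hold for each $x$, since $w$ is arbitrary and the masses of a polytope are continuous in $x$.

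Let $k_1,k_2>0$ and $k=(k_1+k_2)/2$. On a small centered cube, approximate $1+\frac\sigma2(kz_1^2+z_2^2+\dots+z_d^2)$ by adding $C^1$ functions of $z_1$, in such a way that $\sigma\partial_1^2f$ alternates between $k_1$ and $k_2$ on thin strips of equal width. Use semicontinuity for $x=\pm e_n$, and then shrink the cube. This gives
$$\tfrac12\zeta_i(k_1-)+\tfrac12\zeta_i(k_2-)\leq\zeta_i(k+).$$
Hence $\zeta_i$ is concave and continuous on $(0,\infty)$. Approximating the constant function $1$ by $1+\sigma\delta|z|^2$ shows that $\zeta_i(0+)=0$. The two bounds therefore agree, and \eqref{eq:inner} follows.

Suppose that $\zeta=\zeta_i$ violates \eqref{eq:growth}. Then $\zeta$ is unbounded. Given $M>0$, choose $k_j$ with $\zeta(k_j)=2^jM$, $j\geq0$. Since $\int_{k_j}^{k_{j+1}}\zeta^nt^{-2}dt\leq(2^{j+1}M)^n/k_j$, the series $\sum2^{jn}/k_j$ diverges. Choose finitely many numbers $0<\tau_j\leq2^{jn}/k_j$ with sum $1$. Let $f$ be the radial function which equals $(3-\sigma)/2$ on $B^d$ and for which the radial derivative of $\sigma f$ grows linearly from $2^j$ to $2^{j+1}$ on consecutive annuli of width $2^{-j-1}\tau_j$. Its domain lies in $2B^d$, and $1\leq f\leq2$. On the $j$th annulus we have $\kappa_0\geq2^{jn}/(c\tau_j)\geq k_j/c$. By \eqref{eq:inner} and concavity, the total mass for $x=e_n$ or $x=-e_n$ is at least $\sum2^{-j}\tau_j\zeta(k_j)/c=M/c$. For large $M$ this contradicts the boundedness of $\mu_x$ on the bodies in a fixed ball.
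\end{proof}

We denote the functions obtained for $\sigma=\pm1$ by $\zeta_i^\pm$. By \eqref{eq:chart} and \eqref{eq:sum}, for every $K\in\calK^n$,
\begin{equation}\label{eq:rest}
\mu_x(K)=\sum_{\pm}\Bigl(h(\rmA^\pm_{\zeta_1^\pm}K,x)+h(\rmA^\pm_{\zeta_2^\pm}K,-x)\Bigr)+\mu_x(K,\Sigma_K).
\end{equation}

\section{Proof of the main result on the horizon}

In this section we identify the last term in \eqref{eq:rest} and complete the proof of Theorem \ref{thm:2}. We may assume that $C_K\neq\RR^n$ has interior points.

\begin{lemma}\label{lem:bound}
The restriction of $\mu_x(K,\cdot)$ to $\Sigma_K$ is absolutely continuous with respect to $\Omega_K$. Its upper density $\theta(u,x)$ with respect to $\calH^{n-2}$ satisfies, for almost every $u\in\Sigma_K$ and all $x$,
$$\theta(u,x)\leq c(u)\,|\ip xu|\,\max\{r\geq0:ru\in K\}.$$
\end{lemma}

\begin{proof}
Put $k=n-2$. In suitable coordinates $z$, the horizon is locally the graph of a convex function $\psi$ of $k$ variables. If $\psi$ differs from an affine function by at most $\eta$ on a small box $R$, then its graph over $R$ lies in a parallelotope of volume $2\eta|R|$. By Lemma \ref{lem:main}, the mass of this part of the horizon is at most
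\begin{equation}\label{eq:box}
c(\eta|R|)^{k/n}\max|\ip xy|,
\end{equation}
the maximum being taken over the part of $K$ in the corresponding cone. At a point where $\psi$ has a second order expansion, we take cubes of side $r$ and $\eta=O(r^2)$. This gives the bound on $\theta$.

For any cube $R$ of side $r$ we may take $\eta=cr^{2-k}\Delta\psi(R^*)$, where $\Delta\psi$ is the distributional Laplacian and $R^*$ is a concentric ball of radius $cr$. Indeed, subtract a supporting affine function at the center. Then $\max_R\psi$ is bounded by a multiple of the mean of $\psi$ over $\partial R^*$, and on $\partial R^*$ the radial derivative is at least $\psi/(cr)$. For fixed $x$, \eqref{eq:box} is therefore at most
$$cr^k\bigl(r^{-k}\Delta\psi(R^*)\bigr)^{k/n}\leq\eps\Delta\psi(R^*)+c_\eps r^k.$$
Summing over the cubes of a fine grid which meet a compact null set, we obtain absolute continuity with respect to $\calH^{n-2}$.

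Finally, suppose that the Hessian of $\psi$ exists at a point and has a null vector. Divide a cube of side $r$ about this point into $\delta^{1-k}$ boxes with one side $r$, parallel to the null vector, and all other sides $\delta r$. For small $r$ we may take $\eta=c\delta^2r^2$ on each box. By \eqref{eq:box}, the total mass is at most $c\delta^{1-k}(\delta^{k+1}r^{k+2})^{k/n}=c\delta^{2/n}r^k$. Thus the density vanishes at such points.
\end{proof}

\begin{lemma}\label{lem:radial}
There are measures $\alpha_1,\alpha_2$ on $\Sigma_K$ such that, for all $x$,
$$\mu_x(K,du)=\ip xu_+\,\alpha_1(du)+\ip xu_-\,\alpha_2(du)\qquad\text{on }\Sigma_K.$$
\end{lemma}

\begin{proof}
We may assume that $K=[f,g]$ and that $D$ has interior points. If $0\notin K$, apply \eqref{eq:split} with $f_0=t_0-\eps\dist(\cdot,\partial D)^{1/2}$, where $0<\eps\ll t_0<\min f$. This function has no subgradient at any point of $\partial D$. It is thus enough to consider bodies with interior points of the following two kinds:
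\begin{itemize}
\item[(a)] $0\in K$;
\item[(b)] $0\notin K$, and if $u\in\Sigma_K$ and $\ip xu>0$, then the maximum of $\ip x\cdot$ over $K$ is not attained on the ray through $u$.
\end{itemize}
For $u\in\Sigma_K$ let $X_u=\{x:\ip xu=1\}$. Let $N_u$ be the set of $x\in X_u$ for which the ray through $u$ contains a maximum point, in case (a), or a minimum point, in case (b), of $\ip x\cdot$ on $K$. Up to sign, $N_u$ is a section of a normal cone of $K$. So it is closed and convex and contains no line. For almost every $x$ the maximum and minimum points are unique. By Fubini's theorem, $N_u$ is a null set in $X_u$ for almost every $u$.

Let $x_0\in X_u\setminus N_u$. Choose $y_+\in K$ at which $\ip{x_0}\cdot$ is larger than on the intersection of $K$ with the ray. In case (b), choose $y_-\in K$ at which it is positive and smaller than on this intersection. In case (a), put $y_-=0$. For a polyhedral cone $Q$ in a small neighborhood of the ray, let
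$$L=\conv\bigl((K\cap Q)\cup\{y_+,y_-\}\bigr).$$
For $x$ in a neighborhood of $x_0$ independent of $Q$, the function $\ip x\cdot$ is nonnegative on $L$ and attains its extrema at $y_\pm$. Hence $h(\Phi_0L,\cdot)$ and the sum in \eqref{eq:rest} are linear near $x_0$ and near $-x_0$. It follows that $\mu_x(L,\Sigma_L)$ is convex in $x$ there. Now $L\cap Q=K\cap Q$. Outside $Q$ the cone $C_L$ has at most two extreme rays, so $\Omega_L$ vanishes outside $Q$. By Lemma \ref{lem:bound},
$$\mu_x(L,\Sigma_L)=\mu_x(K,\Sigma_K\cap Q).$$
Convexity passes from these cones to all small open sets by countable additivity, and then to the upper density.

Thus, for almost every $u$, the functions $x\mapsto\theta(u,\pm x)$ are locally convex on $X_u\setminus N_u$. They are bounded there by Lemma \ref{lem:bound}, and so they are constant on every line which misses $N_u$. Since $N_u$ contains no line and $\dim X_u\geq2$, the set $X_u\setminus N_u$ is connected, and the lines of this kind through any of its points span $X_u$. All subgradients therefore vanish, and both functions are constant. This gives the asserted formula for almost every $x$. It holds for every $x$, because $\mu_x(K,\Sigma_K\cap Q)$ is continuous in $x$ by \eqref{eq:rest}, applied to $K\cap Q$.
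\end{proof}

Let again $\sigma=\pm1$. Let $D\subset\RR^d$ be a convex body with interior points, and let $f$ be a function on $D$ with positive infimum such that $\sigma f$ is convex, lower semicontinuous and finite on $\inter D$. Define a signed measure on $\partial D$ by
$$\beta(f)=\begin{cases}\mu_{e_n}([f,\infty],\cdot)&\text{if }\sigma=1,\\ \mu_{e_n}([f_0,f],\cdot)-\mu_{e_n}([f_0,\infty],\cdot)&\text{if }\sigma=-1.\end{cases}$$
By \eqref{eq:split}, it does not depend on the choice of the convex function $0<f_0\leq f$. By Lemma \ref{lem:bound}, we can write $\beta(f)=\gamma_f\,f^{-d}\,\Omega_D$. Lemma \ref{lem:radial} shows that, under $\phi\in SL(n)$, the measure $\beta(f)$ is multiplied by $\ip{e_n}{\phi(z,1)}$ and then pushed forward. By \eqref{eq:Hchart}, the same is true of $f^{-d}\Omega_D$. Hence
\begin{equation}\label{eq:inv}
\gamma_{\phi f}(\phi z)=\gamma_f(z).
\end{equation}
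In contrast to \eqref{eq:almost}, this is exact even for maps far from the identity. The next proof depends on that.

\begin{lemma}\label{lem:const}
There are constants $\gamma^+$ and $\gamma^-$ such that, for $\sigma=\pm1$ and every $f$, we have $\gamma_f=\gamma^\pm$ almost everywhere.
\end{lemma}

\begin{proof}
We treat $\sigma=1$ first and use the result when $\sigma=-1$. Call $z_0\in\partial D$ \emph{good} if $f(z_0)<\infty$, if $\partial D$ has a second order expansion with positive Gauss curvature at $z_0$, and if $z_0$ is a Lebesgue point on $\partial D$ of $1/f$ and of the densities of $\Omega_D$ and $\beta(f)$. Almost every point with respect to $f^{-d}\Omega_D$ is good. Fix a good point, and let $\gamma$ be the value of $\gamma_f$ there. It suffices to show that $\gamma_{f_1}\geq\gamma$ almost everywhere, for every other function $f_1$ with domain $D_1$. This inequality then holds at all good points of $f_1$, and the roles of $f$ and $f_1$ can be exchanged.

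Using $SL(n)$, we normalize so that the good point is $0$, that $f(0)=1$, and that $D$ is locally given by $z_d\leq-|z'|^2+o(|z'|^2)$. Let
$$\Delta_r(z,t)=(z'/r,z_d/r^2,t),\qquad\Pi=\{z_d\leq-|z'|^2\}.$$
As $r\to0$, the sets $\Delta_rD$ converge locally to $\Pi$. By lower semicontinuity, $\sigma(\Delta_rf-1)\geq-o(1)$ on bounded sets. Moreover, $\Delta_rf\to1$ uniformly on compact subsets of $\inter\Pi$. Indeed, by the Lebesgue point property, such a set lies in the convex hull of boundary points of $\Delta_rD$ at which $\Delta_rf$ is close to $1$. We normalize $f_1$ in the same way at an arbitrary good point of $f_1$.

Let $0<\delta_2\ll\delta_1\ll\eps\ll1$. There is a special affine map within $O(\delta_1)$ of the identity which takes $\Pi$ to
$$\{z_d\leq-|z'|^2+\delta_1(|z'|^2-1+\eps)\}.$$
Changing it by $O(\delta_2)$, we obtain $\tau\in SL(n)$ which takes the constant function $1$ to $\ell(z)=1+\sigma\delta_2(z_d+1-\eps)$. We only apply $\tau$ in a fixed bounded region. Put $V=\Pi\cap\{z_d=-1\}$ and $U=\partial\Pi\cap\{|z'|\leq1-\eps\}$. Then
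\begin{align}
V&\subset\inter\tau\Pi,&\sigma(\ell-1)&<0\quad\text{on }V,\label{eq:base}\\
\tau U&\subset\inter\Pi\cap\{z_d>-1\},&\sigma(\ell-1)&>0\quad\text{on }\tau U.\label{eq:core}
\end{align}
The map $\phi_r=\Delta_r^{-1}\tau\Delta_r$ belongs to $SL(n)$. Replace the cap $D_1\cap\{z_d\geq-r^2\}$ by its intersection with $\phi_rD$, and on this intersection replace $f_1$ by $\sigma\max\{\sigma f_1,\sigma\phi_rf\}$. Let $r$ be small. By \eqref{eq:base}, nothing changes near the base of the cap, so convexity is preserved. By \eqref{eq:core}, the new domain and the new function coincide with $\phi_rD$ and $\phi_rf$ in a neighborhood of
$$U_r=\phi_r\bigl(\partial D\cap\{|z'|\leq(1-\eps)r,\ z_d\geq-r^2\}\bigr).$$
The affine surface area of $U_r$ is $1+O(\eps)$ times that of the boundary of the cap.

We now undo the normalization of $f_1$. If $\sigma=1$, let
$$K_1=[f_1,\infty],\qquad\pi=\gamma f_1^{-d}\,\Omega_{D_1}.$$
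If $\sigma=-1$, let
$$K_1=[t_0,f_1],\qquad\pi=(\gamma f_1^{-d}+\gamma^+t_0^{-d})\,\Omega_{D_1}.$$
Here $t_0>0$ is a constant below all the modified functions, which exists because $f$ and $f_1$ have positive infima. By \eqref{eq:inv} and the Lebesgue point properties, the measure $\mu_{e_n}$ of the modified body gives the cap $B$ mass at least $\pi(B)-c\eps\,\Omega_{D_1}(B)$ for all small $r$. The constant $c$ does not depend on the good point of $f_1$.

These caps shrink regularly to their centers. By Vitali's theorem, finitely many disjoint, arbitrarily small caps cover the good points of $f_1$ up to a set of arbitrarily small measure. Modifying all of them, we obtain convex bodies converging to $K_1$. Nonnegativity and semicontinuity give $\mu_{e_n}(K_1)\geq\pi(\partial D_1)-c\eps\,\Omega_{D_1}(\partial D_1)$, and we let $\eps\to0$. The same argument applies to the part of $K_1$ over any polytope. Hence $\mu_{e_n}(K_1,\cdot)\geq\pi$ as measures. Restricting to $\partial D_1$, we obtain $\gamma_{f_1}\geq\gamma$.
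\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Theorem \ref{thm:1} and Proposition \ref{prop:if} show that the listed maps have the required properties. Conversely, by Lemma \ref{lem:const},
$$\mu_{e_n}([f,g],\cdot)=(\gamma^+f^{-d}+\gamma^-g^{-d})\,\Omega_D\qquad\text{on }\partial D.$$
Taking $D=B^d$ and $f=g=1$, we see that $c_1'=\gamma^++\gamma^-\geq0$. The bodies
$$\{1\leq t\leq2,\ |z|\leq1-(t-1)/j\}$$
converge to $B^d\times[1,2]$ as $j\to\infty$, and all of them have $\kappa=0$ almost everywhere. Semicontinuity gives $\gamma^++\gamma^-\leq\gamma^++2^{-d}\gamma^-$, so $c_1=-\gamma^-\geq0$. Replacing $e_n$ by $-e_n$ in the definition of $\beta$ yields constants $c_2,c_2'\geq0$ in the same way. By Lemma \ref{lem:radial} and \eqref{eq:Hchart},
$$\mu_x(K,\Sigma_K)=h(c_1\rmH K+c_1'\rmH K_o,x)+h(c_2\rmH K+c_2'\rmH K_o,-x)$$
for $K=[f,g]$. Both sides are rotation equivariant and additive under cuts by linear hyperplanes, so the identity holds for all $K$. Together with \eqref{eq:rest}, this is the asserted representation.

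The values of $\Phi$ on polytopes determine $\Phi_0$, and hence the measures $\mu_x(K,\cdot)$. The functions $\zeta_i^\pm$ are read off from these measures on quadrics, and the constants $c_i,c_i'$ on the bodies $B^d\times\{1\}$ and $B^d\times[1,2]$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
All maps in Theorem \ref{thm:2} commute with reflections. Such a map therefore has weight $q$ if and only if it is homogeneous of degree $nq+1$. The maps \eqref{eq:old1}, \eqref{eq:old2} and $\rmH$ have degrees $1$, $n+1$ and $n-1$. Replacing $K$ by $\lambda K$ in $\rmA_\zeta^\pm K$ amounts to replacing $\zeta(t)$ by $\lambda^{n+1}\zeta(\lambda^{-2n}t)$. By uniqueness, only terms of degree $nq+1$ can occur, and each $\zeta_i^\pm$ is a multiple of $t^{(1-q)/2}$. This power belongs to $\calZ_n$ if and only if $(n-2)/n<q<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
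The map $\Phi_0$ is translation invariant on polytopes, and hence on $\calK^n$. So are its two homogeneous parts. Ludwig \cite{Lud05} showed that every continuous, translation invariant, $GL(n)$ equivariant Minkowski valuation is a multiple of the difference body operator. It remains to show that the translation invariant valuation $\mu_x$ vanishes. Given $x_0\neq0$, translate $K$ into $\{y:\ip{x_0}y>0\}$. By Theorem \ref{thm:2}, the function $x\mapsto\mu_x(K)$ is then linear near $x_0$. As $\RR^n\setminus\{0\}$ is connected, it is linear on $\RR^n$. Being nonnegative, it is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} I. B\'ar\'any and D.G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{BW} F. Besau and E.M. Werner, \emph{The spherical convex floating body}, Adv. Math. \textbf{301} (2016), 867--901.

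\bibitem{Hab} C. Haberl, \emph{Minkowski valuations intertwining with the special linear group}, J. Eur. Math. Soc. \textbf{14} (2012), 1565--1597.

\bibitem{HP} C. Haberl and L. Parapatits, \emph{The centro-affine Hadwiger theorem}, J. Amer. Math. Soc. \textbf{27} (2014), 685--705.

\bibitem{HW} J. Henkel and T. Wannerer, \emph{Valuations in affine convex geometry}, arXiv:2304.13600.

\bibitem{Li} J. Li, \emph{$SL(n)$ covariant function-valued valuations}, Adv. Math. \textbf{377} (2021), 107462.

\bibitem{LL} J. Li and G. Leng, \emph{$L_p$ Minkowski valuations on polytopes}, Adv. Math. \textbf{299} (2016), 139--173.

\bibitem{Lud01} M. Ludwig, \emph{On the semicontinuity of curvature integrals}, Math. Nachr. \textbf{227} (2001), 99--108.

\bibitem{Lud05} M. Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4191--4213.

\bibitem{LR99} M. Ludwig and M. Reitzner, \emph{A characterization of affine surface area}, Adv. Math. \textbf{147} (1999), 138--172.

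\bibitem{LR10} M. Ludwig and M. Reitzner, \emph{A classification of $SL(n)$ invariant valuations}, Ann. of Math. (2) \textbf{172} (2010), 1219--1267.

\bibitem{Lut91} E. Lutwak, \emph{Extended affine surface area}, Adv. Math. \textbf{85} (1991), 39--68.

\bibitem{Lut96} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. II. Affine and geominimal surface areas}, Adv. Math. \textbf{118} (1996), 244--294.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Wan} T. Wannerer, \emph{$GL(n)$ equivariant Minkowski valuations}, Indiana Univ. Math. J. \textbf{60} (2011), 1655--1672.

\end{thebibliography}

\end{document}
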